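# The Limits of Knowledge Compilation for Recursive Logic Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Logic programs under the well-founded semantics compile into Boolean circuits of polynomial size. Inference needs a more restrictive target language, such as OBDD or SDD, and this raises the question which recursive programs remain small in such a language. We show that none do. If the groundings of a safe, function-free program with arbitrary negation have polynomial-size structured d-DNNFs, in particular OBDDs or SDDs, then the program is equivalent to a non-recursive one. The result is unconditional. It holds for every variable order and for every encoding whose auxiliary variables are determined by the input.

For positive programs we prove a sharper dichotomy: either the program is equivalent to a union of conjunctive queries, or even its unrestricted DNNFs have size $2^{n^{\Omega(1)}}$ for infinitely many domain sizes $n$. We prove both results for abstract queries, so that they also apply to other fixpoint formalisms.

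## 1 Introduction

Knowledge compilation pays for one expensive translation in order to answer many queries cheaply (Darwiche and Marquis 2002). Whether this pays off depends on the size of the translation. In probabilistic logic programming, much effort has gone into keeping that size small in the presence of recursion. One approach breaks the cycles of a program with auxiliary variables and compiles the resulting CNF (Fierens et al. 2015; Eiter et al. 2021). Another executes the fixpoint computation symbolically. It was introduced for positive programs by Vlasselaer et al. (2015) and extended to the well-founded semantics by Bogaerts and Van den Broeck (2015).

Bogaerts and Van den Broeck proved that their algorithm yields Boolean circuits of polynomial size. Since general circuits do not support efficient inference, they proposed to run it with OBDDs or SDDs, and observed that the output may then be exponential. This leaves open *which* programs have small OBDDs or SDDs. Consider, for instance, reachability and the game program:

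$$
\left\{\begin{array}{l}
reach(a).\\
reach(Y)\leftarrow reach(X)\land e(X,Y).\\
q\leftarrow reach(b).
\end{array}\right\}
\qquad
\left\{\begin{array}{l}
win(X)\leftarrow e(X,Y)\land\lnot win(Y).\\
q\leftarrow win(a).
\end{array}\right\}
$$

Over a domain of $n$ elements, each makes $q$ a Boolean function of the $n^2$ atoms $e(\cdot,\cdot)$. Lower bounds for individual programs like these do not exclude that some other use of recursion and negation is harmless.

Existing classifications concern non-recursive queries. Jha and Suciu (2013) characterised the unions of conjunctive queries (UCQs) that have polynomial-size OBDDs. Beame and Liew (2015) and Bova and Szeider (2017) extended such lower bounds to SDDs and structured d-DNNFs. Exponential DNNF lower bounds are known for certain families of conjunctive queries (Amarilli et al. 2023) and for a two-variable sentence (Meng et al. 2026). Recursive queries do compile well on databases of bounded treewidth (Amarilli et al. 2016).

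The closest general result on recursion is due to Amarilli and Ceylan (2022). They showed that over signatures of arity two, probabilistic inference is #P-hard for every homomorphism-closed query that is not a UCQ. This rules out efficient compilation of the corresponding positive programs under a complexity assumption. Such an argument cannot work with negation, because there are truly recursive programs whose inference problem is polynomial (Example 4.5).

In this paper, we show that no use of recursion is harmless. **Every program whose groundings have polynomial-size structured d-DNNFs is equivalent to a non-recursive program.** There is no restriction on arity or on negation, and no complexity assumption. To our knowledge, this is the first compilation lower bound that covers all logic programs.

The proof cuts domain elements into copies and distributes their facts among the copies. If circuits are small, a rank argument shows that the effect of gluing the copies back together is a polynomial of bounded degree. A Boolean function of bounded degree has boundedly many relevant variables (Nisan and Szegedy 1994). Hence all but boundedly many elements can be cut without changing the answer. What remains is a sum of pieces of smaller arity, and induction applies. Cutting elements is akin to the dissociation of Amarilli and Ceylan (2022). The inversion over partitions and the rank computation are inspired by connection matrices (Freedman et al. 2007) and by the change of basis of Curticapean et al. (2017).

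Our contributions are the following: *(i)* we prove that a query of polynomial rank that cannot count is first-order definable, *(ii)* we deduce that recursion which cannot be eliminated forces superpolynomial OBDDs, SDDs and structured d-DNNFs, *(iii)* for positive programs we obtain an exponential bound for all DNNFs, which extends to approximations from below, and *(iv)* we show that the hypotheses are needed. All proofs are in the appendix.

## 2 Preliminaries

### 2.1 Instances and Circuits

Fix a countably infinite set $D$ of *elements* and a finite signature $\sigma$. A *fact* is an atom $R(a_1,\dots,a_j)$ with $R\in\sigma$ and $a_i\in D$. An *instance* is a finite set $A$ of facts, and $\mathrm{el}(A)$ is the set of elements occurring in it. First-order formulas are evaluated in the structure with universe $D$ and relations $A$. They may use equality and constants.

For finite $Z\subset D$, a *$Z$-permutation* is a permutation of $D$ that fixes $Z$ pointwise. The images of $A$ under $Z$-permutations are its *copies over $Z$*. The *sum* $X\oplus_Z Y$ is the union of a copy of $X$ and a copy of $Y$ over $Z$ that share no element outside $Z$. It is unique up to $Z$-permutation. Inside such a sum, $jX$ abbreviates $j$ summands $X$.

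A *DNNF* is a circuit of $\land$- and $\lor$-gates over literals and constants in which the inputs of each $\land$-gate have disjoint sets of variables. We take $\land$-gates to be binary, and measure size by the number of edges. A *d-DNNF* is a DNNF in which the inputs of each $\lor$-gate are mutually exclusive.

A *vtree* is a binary tree whose leaves are the variables. A DNNF is *structured* by a vtree if, for each $\land$-gate, the variables of its two inputs lie below the two respective children of some vtree node. OBDDs and SDDs are special cases of structured d-DNNFs (Darwiche 2011).

A *cut* of a vtree is the set of leaves below one node. Let $F$ be a Boolean function on variables $V$, and identify assignments with subsets of $V$. For $\Sigma\subseteq V$, let $M_\Sigma(F)$ be the real matrix with entries $F(X\cup Y)$, for $X\subseteq\Sigma$ and $Y\subseteq V\setminus\Sigma$. A *rectangle* is the product of a set of rows and a set of columns.

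**Proposition 2.1** (Pipatsrisawat and Darwiche 2010; Bova et al. 2016). *If $F$ has a d-DNNF of size $S$ structured by a vtree $T$, then for every cut $\Sigma$ of $T$, the ones of $M_\Sigma(F)$ can be partitioned into $O(S)$ rectangles.*

An *encoding* of $F$ is a function on $V$ and auxiliary variables such that every model of $F$ extends to exactly one of its models, and no other assignment to $V$ extends to one. In particular, $F$ is an encoding of itself.

### 2.2 Logic Programming

A *program* $\mathcal P$ is a finite set of function-free rules whose bodies are conjunctions of literals. The predicates of $\sigma$ are its *parameters* and do not occur in heads. The other predicates are *defined*, and one nullary defined predicate $q$ is the *goal*. Any ground atom can be made the goal by adding one rule. Programs are *safe*: each variable of a rule occurs in a positive body literal. We write $C$ for the set of constants of $\mathcal P$.

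Given an instance $A$, ground $\mathcal P$ over a finite domain containing $\mathrm{el}(A)\cup C$. For sets $I,J$ of defined atoms, let $\Psi^A(I,J)$ be the set of heads of ground rules whose positive body atoms are in $A\cup I$ and whose negated atoms are outside $A\cup J$. Put $\Gamma(J)=\mathrm{lfp}\,\Psi^A(\cdot,J)$. The true atoms of the *well-founded model* are those in $\mathrm{lfp}(\Gamma\circ\Gamma)$ (Van Gelder 1993).

We set $Q_{\mathcal P}(A)=1$ if $q$ is true in this model, and $Q_{\mathcal P}(A)=0$ otherwise. By safety, the choice of domain is irrelevant. The Boolean function to be compiled is $Q_{\mathcal P,n}$, the restriction of $Q_{\mathcal P}$ to the facts over an $n$-element domain containing $C$.

Two programs are *equivalent* if they have the same $Q_{\mathcal P}$. A program is *non-recursive* if its predicate dependency graph is acyclic. It is *essentially recursive* if it is not equivalent to any non-recursive program, with or without negation.

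**Proposition 2.2** (Hull and Su 1994; Abiteboul et al. 1995, Chapter 5). *A Boolean function on instances is defined by a non-recursive program if and only if it is defined by a first-order sentence.*

## 3 Algebraical Theory

In this section we forget the rules of a program and keep only the function that it defines. To allow an induction, we let the set of admissible facts vary.

**Definition 3.1.** A *scope* is a pair $(C,\mathcal F)$, where $C\subset D$ is finite and $\mathcal F$ is a set of facts closed under $C$-permutations. Elements of $C$ are *constants*, and all other elements are *free*. The *width* of the scope is the largest number of free elements in a fact of $\mathcal F$.

A *query* on the scope is a map $Q$ from instances $A\subseteq\mathcal F$ to $\{0,1\}$ that is invariant under $C$-permutations. We write $Q_n$ for its restriction to the facts over an $n$-element domain containing $C$.

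**Definition 3.2.** A query $Q$ has *rank exponent $c$* if there is a constant $\alpha$ such that, for infinitely many $n$, some vtree for $Q_n$ satisfies $\operatorname{rank}M_\Sigma(Q_n)\le\alpha n^c$ for all its cuts $\Sigma$.

It is *$k$-saturated* if
$$Q(Y\oplus_Z kX)=Q(Y\oplus_Z(k+1)X)$$
for all finite $Z\supseteq C$ and all instances $X,Y\subseteq\mathcal F$.

The first property comes from small circuits. The second says that $Q$ cannot count identical pieces beyond $k$.

### 3.1 Splittings

**Definition 3.3.** A *splitting* of an instance $A$ chooses, for every free element $v$ of $A$, a partition of the facts containing $v$. It yields an instance, unique up to $C$-permutation, in which $v$ is replaced by a separate element for each block. We write $B'\le B$ if every partition of the splitting $B'$ refines the corresponding partition of $B$.

The facts of a splitting correspond bijectively to those of $A$. The largest splitting is $A$ itself, and the splittings below $B$ are precisely the splittings of the instance $B$. Hence, for every query $Q$, there is a unique integer-valued function $\beta$ on instances such that

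$$Q(B)=\sum_{B'\le B}\beta(B')\qquad\text{for all }B.\tag{1}$$

Intuitively, $\beta(B)$ is the part of $Q(B)$ that needs every connection in $B$.

**Definition 3.4.** A *key function* $\kappa$ assigns to each $f\in\mathcal F$ a set $\kappa(f)$ of its free elements, its *key*. The key must be non-empty if $f$ has a free element, and $\kappa(\theta f)=\theta\kappa(f)$ must hold for all $C$-permutations $\theta$.

The *row* of $A$ with key $K$ is $A_K=\{f\in A\mid\kappa(f)=K\}$. A free element is *mixed* in $A$ if it occurs in two different rows.

A vtree need not have any symmetry. Nevertheless, a key function can be extracted from it.

**Proposition 3.5.** *For all $s,r,c$ there is a $d$ with the following property. Every query of rank exponent $c$, on a scope with at most $s$ constants and width at most $r$, has a key function for which each instance $B$ with $\beta(B)\ne0$ has at most $d$ mixed elements.*

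**Example 3.6.** Let $Q$ be reachability from $a$ to $b$, and let $B$ be a simple path from $a$ to $b$. Splitting any inner node destroys the path, so $\beta(B)=1$. The key of an edge between distinct free elements is its source, its target, or both. In each case, two consecutive such edges have different keys. Thus long paths have many mixed elements, and $Q$ has no rank exponent.

### 3.2 Hubs and Definability

Given a key function and a finite set $H$ of elements, let $A[H]$ be the splitting that leaves the elements of $H$ whole and splits every other free element according to rows. Thus $A[H]$ is the sum over $C\cup H$ of the rows of $A$. We think of the elements of $H$ as *hubs*, through which the rows remain connected.

**Proposition 3.7.** *In the setting of Proposition 3.5, let $h=d2^d$. Every instance $A$ has a set $J$ of at most $h$ elements such that $Q(A[H])=Q(A)$ for all finite $H\supseteq J$.*

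Once its key is treated as a set of constants, a row has smaller width. This leads to our main algebraical result.

**Theorem 3.8.** *For all $s,r,c,k$ there is an $m$ with the following property. Every $k$-saturated query of rank exponent $c$, on a scope $(C,\mathcal F)$ with $|C|\le s$ and width at most $r$, is defined by a first-order sentence of quantifier rank at most $m$ with constants from $C$.*

### 3.3 Homomorphism-Closed Queries

Now let $\mathcal F$ contain all facts, and let $r\ge1$ bound the arities in $\sigma$. A query is *homomorphism-closed* if $Q(A)=1$ implies $Q(A')=1$ whenever some map fixing $C$ sends $A$ into $A'$. A *minimal model* is an inclusion-minimal instance with $Q(A)=1$. For these queries we need neither determinism nor structure.

**Theorem 3.9.** *There are $\varepsilon>0$ and $\ell_0$, depending only on $\sigma$, $r$ and $|C|$, with the following property. Let $Q$ be homomorphism-closed, let $I$ be a minimal model with $\ell\ge\ell_0$ facts, and let $n\ge|C|+3r\ell$. A DNNF with $S$ gates that entails $Q_n$ accepts at most a fraction $S\cdot2^{-\varepsilon\ell^{1/r}}$ of the copies of $I$ over $C$ in the domain.*

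## 4 Knowledge Compilation of Recursive Programs

To apply the theory to logic programming, we need one property of the well-founded semantics. It is a special case of the known fact that fixpoint logics with boundedly many variables cannot count (Libkin 2004).

**Proposition 4.1.** *If every rule of $\mathcal P$ has at most $k\ge1$ variables, then $Q_{\mathcal P}$ is a $k$-saturated query on the scope with constants $C$ and all facts.*

Together with Theorem 3.8, this gives our main result.

**Theorem 4.2.** *Let $\mathcal P$ be any program. Suppose there is a polynomial $p$ such that, for infinitely many $n$, some encoding of $Q_{\mathcal P,n}$ has a structured d-DNNF of size at most $p(n)$. Then $\mathcal P$ is equivalent to a non-recursive program.*

In other words, the OBDDs, SDDs and structured d-DNNFs of every essentially recursive program have size $n^{\omega(1)}$. Without negation, Theorem 3.9 gives more.

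**Theorem 4.3.** *Let $\mathcal P$ be a positive program whose parameters have arity at most $r$, where $r\ge1$. Exactly one of the following holds.*

1. *$Q_{\mathcal P}$ is a UCQ, and $Q_{\mathcal P,n}$ has a DNF of size polynomial in $n$.*
2. *For infinitely many $n$, every DNNF for $Q_{\mathcal P,n}$ has size $2^{\Omega(n^{1/r})}$.*

**Example 4.4.** Neither program in the introduction is first-order definable. On a long path starting in $a$, a sentence can detect neither whether $b$ lies on the path or on a separate cycle, nor the parity of the length of the path (Libkin 2004). Theorem 4.2 therefore applies to both programs, and the second case of Theorem 4.3 applies to the first. In this way, an inexpressibility result for first-order logic becomes a circuit lower bound.

### Discussion

One might suspect that Theorem 4.2 merely reflects the hardness of probabilistic inference. It does not.

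**Example 4.5.** Consider the program

$$
\left\{\begin{array}{ll}
path(X,Y)\leftarrow e(X,Y). & path(X,Y)\leftarrow e(X,Z)\land path(Z,Y).\\
eq(Y,Y)\leftarrow e(X,Y). & bad\leftarrow e(X,Y)\land e(X,Z)\land\lnot eq(Y,Z).\\
bad\leftarrow path(X,X). & q\leftarrow\lnot bad.
\end{array}\right\}
$$

Its goal holds if and only if $e$ is acyclic and every node has at most one outgoing edge. No first-order sentence distinguishes all long paths from long paths accompanied by a long cycle. So the program is essentially recursive, and its SDDs are superpolynomial.

Now let each $e(x,y)$ hold independently with probability $p_{xy}$, and put
$$w_{xy}=p_{xy}\prod_{z\ne y}(1-p_{xz}),\qquad w_x=\prod_z(1-p_{xz}).$$
Join every node without an outgoing edge to a new root. The models then become the spanning trees directed towards that root. By the directed matrix-tree theorem (Tutte 1948), the probability of $q$ is $\det L$, where $L_{xx}=w_x+\sum_{y\ne x}w_{xy}$ and $L_{xy}=-w_{xy}$ for $x\neq y$. Inference thus takes polynomial time.

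The next example shows that Theorem 4.2 needs determinism, and that Theorem 4.3 needs positivity.

**Example 4.6.** Take a unary parameter $u$ and a binary parameter $lt$. Let $Q$ hold if $lt$ is not a strict linear order on the elements of $u$, or if $u$ has an even number of elements. A stratified program defines $Q$: it checks the order axioms and then walks along the order. Since parity of linear orders is not first-order definable, this program is essentially recursive.

A violation of the order axioms involves at most three elements, so the first condition has a polynomial DNF. The second has an OBDD of linear size. Their disjunction is a structured DNNF of polynomial size.

The choice of semantics also matters. Under the stable semantics, a program can guess a pairing of the elements of $u$, and so express by brave reasoning that their number is even. This query has small OBDDs but is not first-order definable.

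On the other hand, the two instances in the definition of $k$-saturation are indistinguishable in the $k$-pebble game. Theorem 3.8 therefore applies to every domain-independent query of least, inflationary or partial fixpoint logic.

Finally, the converse of Theorem 4.2 fails, since some UCQs already need exponential SDDs (Beame and Liew 2015).

## 5 Algorithms

Our bounds concern the functions being compiled, so they apply to every compiler.

### 5.1 Exact Knowledge Compilation

When the parametrised well-founded model is two-valued, the algorithm of Bogaerts and Van den Broeck (2015) outputs a theory over the parameters and the defined atoms. Each interpretation of the parameters extends to exactly one model of this theory. Conditioning on $q$ therefore gives an encoding of $Q_{\mathcal P,n}$, and conditioning preserves structured d-DNNFs.

By Theorem 4.2, the output in OBDD or SDD form is superpolynomial for every essentially recursive program, whatever the vtree and the order of refinements. The same holds for any cycle-breaking translation that determines its auxiliary variables and is followed by a structured compiler.

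For positive programs, top-down compilers do not help either. Auxiliary variables can be forgotten in a DNNF without increasing its size (Darwiche 2001). Hence Theorem 4.3 covers every DNNF whose projection on the parameters is $Q_{\mathcal P,n}$.

### 5.2 Approximate Knowledge Compilation

Stopping a symbolic fixpoint computation early gives a formula for $q$ that entails $Q_{\mathcal P,n}$. For positive programs, Theorem 3.9 limits all such approximations. If $\ell/(\log n)^r\to\infty$ and $3r\ell+|C|\le n$, then a sound DNNF of polynomial size accepts only a vanishing fraction of the copies of any minimal model with $\ell$ facts. A small approximation from below thus misses almost all large minimal explanations of the goal.

## 6 Conclusion

We showed that a logic program under the well-founded semantics has polynomial-size structured d-DNNFs only if its recursion can be eliminated. For positive programs, the same holds for all DNNFs, with an exponential gap. Polynomial guarantees for compiling recursive programs into these languages must therefore come from restrictions on the data, such as bounded treewidth.

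Three questions remain open. We do not know whether the bound of Theorem 4.2 can be made exponential for infinitely many $n$, or whether it extends to unstructured d-DNNFs. We also have no syntactic description of the non-recursive programs with negation that do have small structured circuits.

## Appendix A. Proofs

A *colouring* of an instance $B$ is a map $\chi:B\to\{0,1\}$. It also colours every splitting of $B$. The *boundary* $\partial B$ is the set of free elements that occur in facts of both colours.

A *placement* of $B$ in a domain $\Delta\supseteq C$ maps the free elements of $B$ to $\Delta\setminus C$ and fixes $C$. It need not be injective. Random placements are uniform. A placement $\pi$ *realises* $\chi$ on a set $\Sigma$ of facts if, for all $f\in B$, we have $\pi(f)\in\Sigma$ exactly when $\chi(f)=1$.

**Lemma A.1.** *Let $Q$ be a query on $(C,\mathcal F)$. For $n$ in an infinite set, let $\Sigma_n$ be a set of facts of $\mathcal F$ over an $n$-element domain $\Delta_n$, with $\operatorname{rank}M_{\Sigma_n}(Q_n)=O(n^c)$. Let $B$ be an instance with $\beta(B)\ne0$, and let $\chi$ be a colouring with $|\partial B|>c$. Then the probability that a random placement in $\Delta_n$ realises $\chi$ on $\Sigma_n$ tends to $0$.*

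*Proof.* Suppose not. After discarding some values of $n$, the probability is at least some $\delta>0$.

*Step 1: a minimal counterexample.* Splitting one element $v$ into two keeps the probability at least $\delta^2$. To see this, fix the positions of all other elements, and let $p$ be the fraction of positions of $v$ that realise $\chi$. No fact contains both copies of $v$, so $\chi$ is realised whenever both copies are in such positions. The new probability is thus at least $\mathbb E[p^2]\ge\delta^2$.

Every splitting arises from finitely many such steps. We may therefore replace $B$ by a minimal splitting that has non-zero $\beta$ and more than $c$ boundary elements, and decrease $\delta$ accordingly. Then

$$\beta(B')=0\quad\text{for every }B'<B\text{ with }|\partial B'|>c.\tag{2}$$

*Step 2: compatible placements.* Let $V$ be the set of free elements of $B$, and let $b=|\partial B|$. Almost all placements are injective, so $\Omega(n^{|V|})$ injective placements realise $\chi$. For a uniformly random map $\rho:\Delta_n\setminus C\to V$, an injective placement $\pi$ satisfies $\rho\circ\pi=\mathrm{id}$ with probability $|V|^{-|V|}$.

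Fix a $\rho$ for which $\Omega(n^{|V|})$ realising placements satisfy this equation. Their restrictions to $\partial B$ take $\Omega(n^b)$ different values. Let $E$ contain one such placement for each value.

*Step 3: the rank.* Let $B_i=\chi^{-1}(i)$, and for $\pi,\pi'\in E$ put
$$W[\pi,\pi']=Q\big(\pi(B_1)\cup\pi'(B_0)\big).$$
The matrix $W$ is obtained by selecting rows and columns of $M_{\Sigma_n}(Q_n)$, so its rank is $O(n^c)$.

By the choice of $\rho$, the equality $\pi(u)=\pi'(v)$ implies $u=v$. Hence $\pi(B_1)\cup\pi'(B_0)$ is the splitting of $B$ that splits by colour exactly those $v\in\partial B$ with $\pi(v)\ne\pi'(v)$, and splits nothing else.

For a splitting $B'$ of $B$, let $U(B')\subseteq\partial B$ be the set of elements whose partition has a block containing both colours. Then $B'$ lies below the splitting just described if and only if $\pi$ and $\pi'$ agree on $U(B')$. By (1),

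$$W[\pi,\pi']=\sum_{U\subseteq\partial B}\gamma(U)\,\big[\pi|_U=\pi'|_U\big],\qquad\text{where }\gamma(U)=\sum_{B':\,U(B')=U}\beta(B').$$

If $U(B')=\partial B$, then $|\partial B'|\ge b>c$. By (2), $\gamma(\partial B)=\beta(B)\ne0$. The term for $U=\partial B$ is therefore a non-zero multiple of the identity matrix of order $|E|=\Omega(n^b)$.

Each other term has rank at most $n^{|U|}\le n^{b-1}$. Thus $\operatorname{rank}W\ge|E|-2^bn^{b-1}=\Omega(n^b)$, which contradicts $b>c$. ∎

**Proof of Proposition 3.5.** Let $O_1,\dots,O_N$ be the orbits, under $C$-permutations, of the facts of $\mathcal F$ that have a free element. The number $N$ is bounded in terms of $\sigma$ and $s$. If $N=0$ there is nothing to prove, so assume $N,r\ge1$. Consider large values of $n$ that witness the rank exponent.

*Step 1: influences.* For each $i$, the vtree has a cut $\Sigma_{n,i}$ that contains between one third and two thirds of the facts of $O_i$ over the domain. To find it, descend from the root to the child with more of these facts until at most two thirds remain. Let $\Sigma$ be chosen uniformly among these $N$ cuts.

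For a fact $f$ and a free element $v$, let $\pi$ be a random placement, and obtain $\pi'$ from $\pi$ by resampling the position of $v$. Define
$$\mathrm{Inf}(f,v)=\Pr\big[\text{exactly one of }\pi(f),\pi'(f)\text{ lies in }\Sigma\big].$$
This is zero if $v$ does not occur in $f$, and it depends only on the orbit of the pair $(f,v)$. So it takes at most $Nr$ non-zero values.

Let $f\in O_i$. A random injective placement sends $f$ to a uniform fact of $O_i$. Hence two independent placements put $f$ on different sides of $\Sigma_{n,i}$ with probability at least $4/9-o(1)\ge1/3$. Passing from one placement to the other, one element at a time, gives $\sum_v\mathrm{Inf}(f,v)\ge1/(3N)$. So some $v$ in $f$ has influence at least $1/(3Nr)$.

*Step 2: keys.* Put $\eta=1/\big(3Nr(Nr+1)\big)$. One of the open intervals $(j\eta,(j+1)\eta)$, for $j=0,\dots,Nr$, contains no influence. For this $j$, define
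$$\kappa(f)=\{v\mid\mathrm{Inf}(f,v)\ge(j+1)\eta\}.$$
Since $(j+1)\eta\le1/(3Nr)$, this is a key function. There are only finitely many key functions, so we can restrict to infinitely many $n$ that all give the same $\kappa$.

Suppose $\kappa(f)\ne\kappa(g)$, say $v\in\kappa(f)\setminus\kappa(g)$. Then $\mathrm{Inf}(f,v)-\mathrm{Inf}(g,v)\ge\eta$. So with probability at least $\eta$, resampling $v$ changes the side of $f$ but not that of $g$. In that event, $f$ and $g$ are on different sides either before or after resampling. Both placements are uniform, and therefore

$$\Pr\big[\pi(f)\text{ and }\pi(g)\text{ lie on different sides of }\Sigma\big]\ge\eta/2.\tag{3}$$

*Step 3: counting mixed elements.* Let $B$ have $\beta(B)\ne0$ and $\mu$ mixed elements. A random $\Sigma$ and a random placement induce a colouring of $B$. By (3), each mixed element lies in its boundary with probability at least $\eta/2$. So the expected size of the boundary is at least $\mu\eta/2$.

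By Lemma A.1, applied to each $i$ and to each of the finitely many colourings, the boundary has more than $c$ elements with probability $o(1)$. Its size is always at most $|\mathrm{el}(B)|$, so its expectation is at most $c+o(1)$. Hence $\mu\le2c/\eta$, a bound that depends only on $\sigma,s,r,c$. ∎

**Proof of Proposition 3.7.** For a splitting $B$ of $A$, let $T(B)$ be the set of free elements of $A$ whose partition has a block that meets two rows of $A$. Then $B\le A[H]$ if and only if $T(B)\subseteq H$. By (1),

$$Q(A[H])=\sum_{B\le A}\beta(B)\prod_{v\in T(B)}[v\in H].$$

The natural map from $B$ onto $A$ sends the key of each fact onto the key of its image. So a block that meets two rows of $A$ is a mixed element of $B$. By Proposition 3.5, $\beta(B)\ne0$ implies $|T(B)|\le d$.

Thus $H\mapsto Q(A[H])$ is a $\{0,1\}$-valued polynomial of degree at most $d$ in the bits $[v\in H]$. Nisan and Szegedy (1994) proved that such a function depends on at most $d2^d$ of its variables. Let $J$ be the set of these variables. For $H\supseteq J$, the value is the same as for $H=\mathrm{el}(A)$, namely $Q(A)$. ∎

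**Proof of Theorem 3.8.** We use induction on $r$, for all $s$ simultaneously. If $r=0$, then $\mathcal F$ is a finite set of facts over $C$, and a quantifier-free sentence defines $Q$.

Let $r\ge1$, and take $\kappa$ and $h$ from Propositions 3.5 and 3.7. Fix a tuple $\bar z$ of $2h$ elements, let $Z$ consist of $C$ and these elements, and write $A[\bar z]$ for $A[Z]$.

*Step 1: a row in a context.* For a key $K$, let $\mathcal F_K=\{f\in\mathcal F\mid\kappa(f)=K\}$. Then $(Z\cup K,\mathcal F_K)$ is a scope with at most $s+2h+r$ constants. Its width is at most $r-1$, because every fact with a free element has a non-empty key. For each instance $Y\subseteq\mathcal F$, define a query on this scope by
$$Q^Y(X)=Q(Y\oplus_ZX).$$

This query is $k$-saturated. Indeed, let $Z'\supseteq Z\cup K$ and $X,X'\subseteq\mathcal F_K$. Let $Y_0$ be a copy of $Y$ over $Z$ whose elements outside $Z$ avoid $Z'\cup\mathrm{el}(X')$. Then for all $j$,
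$$Q^Y(X'\oplus_{Z'}jX)=Q\big((Y_0\cup X')\oplus_{Z'}jX\big).$$

It also has rank exponent $c$. Take a copy $Y_0$ of $Y$ over $Z$ that avoids $K\setminus Z$, and a large $n$ that witnesses the rank exponent of $Q$. By invariance, we may assume that the domain $\Delta$ contains $Z\cup K\cup\mathrm{el}(Y_0)$. Let $\Delta'=\Delta\setminus(\mathrm{el}(Y_0)\setminus Z)$, and restrict the vtree to the facts of $\mathcal F_K$ over $\Delta'$.

For instances $X$ of these facts, $Q^Y(X)=Q(Y_0\cup X)$. So each cut matrix of $Q^Y$ is obtained by selecting rows and columns of a cut matrix of $Q_n$. Since $|\Delta'|=n-O(1)$, the exponent is unchanged.

By induction, every $Q^Y$ is defined by a sentence of quantifier rank at most $m'$ with constants from $Z\cup K$. Here $m'$ depends only on $\sigma,s,r,c,k$, and in particular not on $Y$.

*Step 2: types of rows.* Let $X$ be a non-empty row with key $K$. Each enumeration $\bar y$ of $K$ determines the set of formulas of quantifier rank at most $m'$, with constants from $C$, that $(\bar z,\bar y)$ satisfies in $X$. The *type* of the row is the collection of these sets, over all enumerations $\bar y$. There are boundedly many types, and each is described by a formula.

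Suppose rows $X$ and $X'$, with keys $K$ and $K'$, have the same type. Choose enumerations $\bar y$ and $\bar y'$ that satisfy the same formulas. They satisfy the same equalities with $\bar z$ and $C$, so some $Z$-permutation $\theta$ maps $\bar y'$ to $\bar y$. Then $\theta X'\subseteq\mathcal F_K$, and $X$ and $\theta X'$ satisfy the same sentences of quantifier rank at most $m'$ with constants from $Z\cup K$. By Step 1,
$$Q(Y\oplus_ZX)=Q(Y\oplus_Z\theta X')=Q(Y\oplus_ZX')\qquad\text{for all }Y.$$

*Step 3: defining $Q(A[\bar z])$.* The instance $A[\bar z]$ is the sum over $Z$ of the rows of $A$. By Step 2, we can replace these rows, one at a time, by fixed representatives of their types. By saturation, we can then reduce the multiplicity of each representative to at most $k$.

So $Q(A[\bar z])$ is determined by $\bar z$ and the number of rows of each type, counted up to $k$. By invariance under $C$-permutations, only the equalities among $\bar z$ and $C$ matter, and not $\bar z$ itself.

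The key of a fact occupies positions that are determined by its predicate and by the equalities among its arguments and $C$. Hence the row with key $\bar y$ is defined in $A$ by quantifier-free formulas in $\bar y$. For $j\le k$, the statement "at least $j$ different keys have a non-empty row of type $\tau$" is thus first-order, with bounded quantifier rank. A Boolean combination of these statements and of equalities gives a formula $\psi$, of bounded quantifier rank, such that
$$A\models\psi(\bar z)\iff Q(A[\bar z])=1.$$

*Step 4: guessing the hubs.* Split $\bar z$ into two tuples $\bar z_1,\bar z_2$ of length $h$. We claim that $Q$ is defined by
$$\exists\bar z_1\,\forall\bar z_2\;\psi(\bar z_1,\bar z_2).$$
Let $J$ be the set that Proposition 3.7 gives for $A$. If $Q(A)=1$, choose $\bar z_1$ to cover $J$. Then $\psi$ holds for every $\bar z_2$. If $Q(A)=0$, then for any $\bar z_1$, a tuple $\bar z_2$ covering $J$ makes $\psi$ false. The quantifier rank of this sentence depends only on $\sigma,s,r,c,k$. ∎

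**Proof of Theorem 3.9.** The proof exchanges subcircuits at a common gate, as in the rectangle method of Bova et al. (2016).

*Step 1: interchangeable facts.* Boundedly many facts have the same set of free elements, so $I$ gives $\Omega(\ell)$ different such sets, each of size at most $r$. By the sunflower lemma (Erdős and Rado 1960), $\Omega(\ell^{1/r})$ of them have all their pairwise intersections equal to one kernel. Let $Z$ be the union of this kernel and $C$.

There are boundedly many orbits of facts under $Z$-permutations. So $I$ contains $t=\Omega(\ell^{1/r})$ facts of the form $e(\bar a_1),\dots,e(\bar a_t)$. Here $e$ is a fixed atom with constants from $Z$, and the $\bar a_i$ are pairwise disjoint non-empty tuples of distinct elements outside $Z$. Choose $\ell_0$ so that $t\ge12$.

By invariance we may assume that $I$ lies in the domain. The domain then has room for $2t$ further pairwise disjoint tuples $\bar b_1,\dots,\bar b_{2t}$ of new elements, which we call *slots*. For an injection $\tau:[t]\to[2t]$, let $I_\tau$ be the copy of $I$ in which each $\bar a_i$ is replaced by $\bar b_{\tau(i)}$ throughout. We bound the probability that the circuit accepts $I_\tau$ for uniform $\tau$. Averaging over the $C$-permutations of the domain then gives the same bound for a uniform copy of $I$.

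*Step 2: choosing a gate.* If the circuit accepts $I_\tau$, fix a *certificate* for it. This is a tree that starts at the output, follows both inputs of each $\land$-gate and one true input of each $\lor$-gate, and ends in true leaves. By decomposability, no variable labels two leaves. Moreover, for a gate $G$ of the certificate, the literals below $G$ are exactly those literals of the certificate whose variables lie in $\mathrm{var}(G)$, the set of variables of the subcircuit rooted at $G$.

The set of positive leaves satisfies the circuit, so it is a model of $Q$. By minimality, it is all of $I_\tau$. Descending from the output, we therefore find a gate $G_\tau$ such that $\mathrm{var}(G_\tau)$ contains between $t/3$ and $2t/3$ of the facts $e(\bar b_{\tau(i)})$.

Fix a gate $G$ that equals $G_\tau$ for some $\tau$. Call slot $j$ *red* if $e(\bar b_j)\in\mathrm{var}(G)$, and *blue* otherwise. There are at least $t/3$ slots of each colour.

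*Step 3: exchanging certificates.* Generate $\tau$ in two stages. First choose a uniform bijection $\lambda:[t]\times\{0,1\}\to[2t]$, which groups the slots into $t$ numbered pairs. Then choose $\tau(i)$ uniformly from the $i$-th pair.

Fix $\lambda$, and suppose that two outcomes $\tau,\tau'$ satisfy $G_\tau=G_{\tau'}=G$. Replacing the part below $G$ in the certificate of $\tau'$ by that of $\tau$ shows that the circuit accepts
$$I^*=\big(I_\tau\cap\mathrm{var}(G)\big)\cup\big(I_{\tau'}\setminus\mathrm{var}(G)\big).$$
So $Q(I^*)=1$. The map that sends both slots of the $i$-th pair to $\bar a_i$, for each $i$, and fixes all other elements is a homomorphism from $I^*$ to $I$. It is an isomorphism on each of $I_\tau$ and $I_{\tau'}$.

If $\tau(i)$ were blue and $\tau'(i)$ red, the image of $I^*$ would miss $e(\bar a_i)$. This image is a model of $Q$, which would contradict the minimality of $I$. By symmetry, $\tau(i)$ and $\tau'(i)$ have the same colour for every $i$. Hence, if $\lambda$ has $w(\lambda)$ pairs containing both colours,
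$$\Pr[G_\tau=G\mid\lambda]\le2^{-w(\lambda)}.$$

*Step 4: counting.* Reveal the pairs of $\lambda$ one by one. Before each of the first $\lfloor t/12\rfloor$ pairs, at least $t/6$ slots of each colour are unused. So each of these pairs contains both colours with conditional probability at least $1/12$. It follows that
$$\Pr[G_\tau=G]\le\mathbb E\big[2^{-w(\lambda)}\big]\le(23/24)^{\lfloor t/12\rfloor}.$$
Summing over the $S$ gates proves the theorem. ∎

**Proof of Proposition 4.1.** Invariance under $C$-permutations is immediate. Let $A=Y\oplus_ZkX$, and let $A'$ be $A$ together with one more copy of $X$. Ground the program over $\Delta=Z\cup\mathrm{el}(A)$ and over $\Delta'=Z\cup\mathrm{el}(A')$, respectively. The facts of $A'$ over $\Delta$ are exactly those of $A$.

Permuting the $k+1$ copies of $X$ gives automorphisms of $A'$. Call a set of defined atoms over $\Delta'$ *symmetric* if it is invariant under these automorphisms. If $I$ and $J$ are symmetric, then so is $\Psi^{A'}(I,J)$. We claim that moreover
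$$\Psi^{A'}(I,J)|_\Delta=\Psi^A(I|_\Delta,J|_\Delta).$$

The inclusion from right to left is clear. For the other, take a ground rule over $\Delta'$ whose body holds and whose head lies over $\Delta$. It uses elements outside $Z$ from at most $k$ copies. If it uses the last copy, it misses some other copy. Exchanging these two copies fixes the head, preserves the truth of the body, and gives a ground rule over $\Delta$. This proves the claim.

Both well-founded models are computed from the empty set by nested iteration of these operators. By induction, all stages for $A'$ are symmetric and restrict to the corresponding stages for $A$. In particular, $q$ has the same value in both. ∎

**Proof of Theorem 4.2.** Take a structured d-DNNF of size at most $p(n)$ for an encoding of $Q_{\mathcal P,n}$. Delete the auxiliary variables from its vtree. Every cut $\Sigma$ of the remaining vtree is the restriction of a cut of the original one. For that original cut, Proposition 2.1 writes the matrix of the encoding as a sum of $O(p(n))$ matrices of rank one.

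Now sum over the values of the auxiliary variables on both sides of the cut. Each summand keeps rank at most one. By the definition of an encoding, the total becomes $M_\Sigma(Q_{\mathcal P,n})$. So $Q_{\mathcal P}$ has rank exponent $\deg p$.

By Proposition 4.1 and Theorem 3.8, $Q_{\mathcal P}$ is first-order definable. By Proposition 2.2, a non-recursive program defines it. ∎

**Proof of Theorem 4.3.** The query of a positive program is homomorphism-closed, since homomorphisms fixing $C$ map derivations to derivations.

If its minimal models have bounded size, there are finitely many up to $C$-permutation. Then $Q_{\mathcal P}$ is the union of the corresponding conjunctive queries, and grounding this union gives a DNF of polynomial size.

Otherwise there are minimal models with $\ell$ facts for infinitely many $\ell$. For each such $\ell\ge\ell_0$, put $n=|C|+3r\ell$. A DNNF for $Q_{\mathcal P,n}$ accepts all copies of the minimal model. By Theorem 3.9, it has at least $2^{\varepsilon\ell^{1/r}}=2^{\Omega(n^{1/r})}$ gates.

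The two cases exclude each other, because every DNF is a DNNF. ∎
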